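\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\art}{\mathrm{art}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\piab}{\pi_1^{\mathrm{ab}}}
\newcommand{\rd}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

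\title[Lefschetz theorem with modulus via Artin--Schreier theory]
{The Lefschetz theorem with modulus\\ via Artin--Schreier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lefschetz theorem of Kerz and Saito for the abelian
fundamental group with modulus. The proof measures ramification only on curves, and it
shows that one of their two ampleness conditions is unnecessary.
\end{abstract}

\maketitle

\section{Statement of the main result}\label{sec.intro}

By Grothendieck's Lefschetz theorem \cite{SGA2}, a smooth projective variety of dimension at
least three has the same fundamental group as its smooth hypersurface sections. For open
varieties in positive characteristic this fails unless the ramification at the boundary is
bounded. Kerz and Saito \cite{KS1} proved a Lefschetz theorem for abelian coverings with
bounded ramification, and applied it to higher dimensional class field theory in \cite{KS3}.
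In this note we deduce their theorem from the classical ramification theory of curves, which
is recalled in Section~\ref{sec.ram}.

Let $X$ be a smooth projective (irreducible) variety of dimension $d$ over a perfect field
$k$. Let $C\subset X$ be a simple normal crossing divisor with components $C_\lambda$, and put
$U=X\setminus C$. For a scheme $S$ we abbreviate $H^1_{\text{\'et}}(S,\bQ/\bZ)$ to $H^1(S)$.
For an integral curve $Z\subset U$ let $\phi_Z:Z^N\to X$ be the normalization of its closure.
Given an effective divisor $D$ supported in $C$, the group $\fil_DH^1(U)$ consists of those
characters $\chi\in H^1(U)$ whose Artin conductors satisfy
\[
\art_y(\chi|_Z)\le \mult_y(\phi_Z^*D)
\qquad\text{for all $Z$ and all $y\in\phi_Z^{-1}(C)$.}
\]
Its Pontryagin dual is the fundamental group with modulus $\piab(X,D)$.

Let $Y\subset X$ be a smooth hypersurface section transversal to $C$. By this we mean that
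$Y\times_XC$ is a reduced simple normal crossing divisor on $Y$ and that each
$Y\cap C_\lambda$ is smooth (see Remark~\ref{rem.trans}). Put $E=D|_Y$. Restriction of
characters to $Y\cap U$ is dual to a homomorphism
\[
\iota_{Y/X}:\piab(Y,E)\to\piab(X,D).
\]

\begin{theo}\label{thm.main}
Suppose that $Y$ is sufficiently ample for $(X,D)$ in the sense of
Definition~\ref{def.ample}. Then $\iota_{Y/X}$ is bijective for $d\ge3$ and surjective for
$d=2$.
\end{theo}

This is \cite[Thm.~1.1]{KS1} under a weaker hypothesis: of the conditions in
\cite[Def.~3.1]{KS1} we keep $(A1)$ and $(B)$ and drop $(A2)$. The prime-to-$p$ part, where
$p=\mathrm{ch}(k)$, goes back to Schmidt and Spie\ss\ \cite{SS}; see \cite{EsK} for
non-abelian tame coverings.

The proof in \cite{KS1}, corrected in \cite{KS2}, treats the $p$-part in three steps. The
ramification theory of Kato \cite{Ka} and Matsuda \cite{Ma} for imperfect residue fields
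turns the condition on curves into one at the generic points of $C$. A purity theorem
identifies a logarithmic variant of $\fil_DH^1(U)$ with the hypercohomology of a complex of
filtered Witt vector sheaves, for which a Lefschetz theorem is proved. Finally the
integrality of the refined Artin conductor, together with $(A2)$, leads back to $\fil_D$.
Krishna and Majumder \cite{KM} have extended the logarithmic theorem to higher cohomology by
means of a filtered de Rham--Witt complex.

We use no imperfect residue field theory, no logarithmic filtration on $H^1(U)$ and no Witt
vector sheaves. Instead we write the condition on curves as a \emph{strict} inequality for
Swan conductors. In this form it makes sense for $\bQ$-divisors $D$, and multiplication by
$p$ replaces $D$ by $D/p$. The $p$-primary characters that satisfy it form a Zariski sheaf
$\cH_D$, and the proof rests on two exact sequences
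\begin{gather*}
0\to\bZ/p\to\cO_X(\fl{D/p})\to\cO_X(\rd D)\to\cH_D[p]\to0,\\
0\to\cH_D[p]\to\cH_D[p^{n+1}]\to\cH_{D/p}[p^n]\to0,
\end{gather*}
where $\rd D$ is a certain rounding of $D$. The first comes from choosing an Artin--Schreier
equation with the smallest possible poles, and the second follows from the first. The
theorem is then an application of the five lemma. The case $p=2$ needs no separate treatment.

Several ingredients have been used before. The passage from $D$ to $D/p$ and the final
appeal to coherent vanishing are taken from \cite{KS1}. Minimizing the pole of an
Artin--Schreier equation is a classical device. Curves of high tangency were used to compute
Swan conductors by Barrientos \cite{Ba} and Hu \cite{Hu}, and moduli with rational
coefficients are studied by Koizumi and Miyazaki \cite{KoM}. The numbers $\rd{m/p^i}$ are the
pole orders allowed in Matsuda's filtration; they are explicit in the work of Yatagawa
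\cite{Ya}, who studies that filtration through sheaves of Witt vectors.

\section{Ramification theory via curves}\label{sec.ram}

In this section $\mathrm{ch}(k)=p>0$. For an $\mathbb F_p$-scheme $S$, Artin--Schreier--Witt
theory provides homomorphisms
\[
\delta_n:W_n(\cO(S))\to H^1(S)[p^n].
\]
If $S$ is affine, $\delta_n$ is surjective and its kernel is the image of $F-1$, where $F$ is
the Frobenius. Moreover $p\,\delta_{n+1}(a_0,\dots,a_n)=\delta_n(a_0,\dots,a_{n-1})$. For a
function $a\in\cO(S)$ let $[a]=(a,0,\dots,0)$ and $\theta_n(a)=\delta_n([a])$. Thus
$\theta_1(a)$ is the Artin--Schreier character of $a$, and
\begin{equation}\label{eq.theta}
p\,\theta_{n+1}(a)=\theta_n(a).
\end{equation}

We begin with a local field $L=\kappa((s))$, where $\kappa$ is perfect, with valuation $v$.
Let $\chi\in H^1(L)$ be of $p$-power order. If $\chi$ is unramified, then
$\sw(\chi)=\art(\chi)=0$. Otherwise the Swan conductor $\sw(\chi)\in\bZ_{>0}$ is the largest
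upper ramification break of $\chi$, and $\art(\chi)=\sw(\chi)+1$. For
$w=(w_0,\dots,w_{n-1})\in W_n(L)$ let $|w|$ be the maximum of $0$ and the numbers
$-p^{n-1-j}v(w_j)$. The only result on wild ramification that we quote is the classical
formula
\begin{equation}\label{eq.sw}
\sw(\chi)=\min\{\,|w| : w\in W_n(L),\ \delta_n(w)=\chi\,\}
\qquad\text{for }\chi\in H^1(L)[p^n].
\end{equation}
See \cite{Br} and \cite[Thm.~3.2, Prop.~6.8]{Ka}, or \cite{ElK} for a direct computation of
the breaks.

\begin{defi}
Let $\mu\in\bQ_{\ge0}$. A character $\chi\in H^1(L)$ of $p$-power order is \emph{bounded by
$\mu$} if $\sw(\chi)=0$ or $\sw(\chi)<\mu$. We put $\rd\mu=\mu$ if $\mu\in p\bZ$, and
otherwise we let $\rd\mu$ be the largest integer smaller than $\mu$.
\end{defi}

The characters bounded by $\mu$ form a group. If $\mu$ is an integer, they are those with
$\art(\chi)\le\mu$. For an integer $N$ we have
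\begin{equation}\label{eq.round}
N\le\rd\mu\quad\Longleftrightarrow\quad N<\mu\ \text{ or }\ N=\mu\in p\bZ.
\end{equation}

\begin{lem}\label{lem.local}\mbox{}
\begin{itemize}
\item[(1)] If $\chi$ is bounded by $\mu$, then $p\chi$ is bounded by $\mu/p$.
\item[(2)] If $a\in L$ has a pole of order $N$ prime to $p$, then $\sw(\theta_1(a))=N$.
\item[(3)] If $v(a)\ge-\rd\mu$, then $\theta_n(a)$ is bounded by $p^{n-1}\mu$.
\end{itemize}
\end{lem}

\begin{proof}
Dropping the last component of $w$ divides $|w|$ by at least $p$, so \eqref{eq.sw} gives (1).
It also gives (2), since a pole of $b^p-b$ has order divisible by $p$ and cannot cancel the
pole of $a$.

Assertion (3) is immediate from \eqref{eq.sw} unless $a$ has a pole of order exactly $\mu$
and $p\mid\mu$. In that case $a=c^p(1+\epsilon)$ with $v(\epsilon)>0$, because $\kappa$ is
perfect. The components $w_j$ of $w=[1+\epsilon]-1$ have positive valuation, and
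\[
\theta_n(a)=\delta_n([c^p])+\delta_n([c^p]w)=\delta_n([c])+\delta_n([c^p]w).
\]
The $j$-th component of $[c^p]w$ is $c^{p^{j+1}}w_j$, of valuation $>-p^j\mu$. Hence both
$|[c]|$ and $|[c^p]w|$ are smaller than $p^{n-1}\mu$.
\end{proof}

We turn to the global situation. Let $(X,C)$ be as in Section~\ref{sec.intro}, with $d\ge1$,
and let $D=\sum\mu_\lambda C_\lambda$ with $\mu_\lambda\in\bQ_{\ge0}$. We apply $\rd{\ }$ and
the integer part $\fl{\ }$ to divisors coefficient by coefficient.

\begin{defi}
For $W\subset X$ open, $\cH_D(W)$ is the group of $\chi\in H^1(W\cap U)$ of $p$-power order
such that $\chi|_Z$ is bounded by $\mult_y(\phi_Z^*D)$ at $y$, for all integral curves
$Z\subset U$ and all $y\in\phi_Z^{-1}(W\cap C)$.
\end{defi}

This is a sheaf for the Zariski topology. Indeed, for $W\ne\emptyset$ the group
$H^1(W\cap U)$ consists of the Galois characters of $k(X)$ that are unramified at every
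point of $W\cap U$, and the bounds are local on $W$. If $D$ has integral coefficients,
$H^0(X,\cH_D)$ is the $p$-primary part of $\fil_DH^1(U)$. By Lemma~\ref{lem.local}(1),
multiplication by $p$ maps $\cH_D$ to $\cH_{D/p}$.

\begin{lem}\label{lem.theta}
If $a\in\Gamma(W,\cO_X(\rd D))$, then $\theta_n(a)\in\cH_{p^{n-1}D}(W)$.
\end{lem}

\begin{proof}
Given $Z$ and $y$, put $e_\lambda=\mult_y(\phi_Z^*C_\lambda)$. The pole order of $a|_Z$ at
$y$ is at most $\sum e_\lambda\rd{\mu_\lambda}$. By \eqref{eq.round} this is at most
$\rd{\sum e_\lambda\mu_\lambda}$, so Lemma~\ref{lem.local}(3) applies.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{prop.AS}
The following sequence of Zariski sheaves is exact:
\[
0\to\bZ/p\to\cO_X(\fl{D/p})\xrightarrow{F-1}\cO_X(\rd D)\xrightarrow{\theta_1}\cH_D[p]\to0 .
\]
\end{prop}

\begin{proof}
We work on an affine open $W$ on which all $C_\lambda$ are principal, and ignore the
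components that miss $W$. Then $W\cap U$ is affine. If $b\in\cO(W\cap U)$ has a pole of order
$r$ along $C_\lambda$, then $b^p-b$ has one of order $pr$, and $pr\le\rd{\mu_\lambda}$ is
equivalent to $r\le\mu_\lambda/p$. By Artin--Schreier theory, it only remains to prove that
$\theta_1$ is surjective.

Let $\chi\in\cH_D(W)[p]$. Write $\chi=\theta_1(a)$ with $a\in\cO(W\cap U)$, and let
$N_\lambda\ge0$ be the pole order of $a$ along $C_\lambda$. Choose $a$ so that
$\sum N_\lambda$ is minimal. Fix $\lambda$ with $N:=N_\lambda>0$ and put $\mu=\mu_\lambda$.
We have to show that $N\le\rd\mu$. Let $t$ be an equation of $C_\lambda$ on $W$, let
$u=t^Na$, and let $\bar u\in k(C_\lambda)^\times$ be the restriction of $u$. Below, $x$
denotes a closed point of $C_\lambda\cap W$ that lies on no other component of $C$ and
satisfies $u(x)\neq0$.

Suppose first that $p\nmid N$. On a curve $Z$ through $x$ transversal to $C_\lambda$, the
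function $a$ has a pole of order $N$ at $x$. So $\chi|_Z$ has Swan conductor $N$ there by
Lemma~\ref{lem.local}(2), and therefore $N<\mu$.

Now suppose that $p\mid N$. We claim that $\bar u$ is not a $p$-th power in $k(C_\lambda)$.
Assume that $\bar u=\bar w^p$, and put $B=\sum_{\nu\ne\lambda}N_\nu C_\nu$, so that
$u\in\Gamma(W,\cO_X(B))$. The divisors $C_\nu\cap C_\lambda$ on the smooth variety
$C_\lambda$ are reduced and have no common components. Hence $\bar w$ is a section of
$\cO_X(\fl{B/p})|_{C_\lambda}$ over $W\cap C_\lambda$. As $W$ is affine, it lifts to
$w\in\Gamma(W,\cO_X(\fl{B/p}))$. With $b=wt^{-N/p}$, the function
\[
a-(b^p-b)=(u-w^p)\,t^{-N}+b
\]
represents $\chi$. Its pole order is $<N$ along $C_\lambda$ and $\le N_\nu$ along every other
$C_\nu$. This contradicts minimality and proves the claim.

Since $k$ is perfect, the claim shows that $d\bar u\ne0$ (in particular $d\ge2$). Choose $x$
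such that $d\bar u$ does not vanish at $x$. Then there are local parameters
$t,s,z_3,\dots,z_d$ at $x$ with
\[
u\equiv\alpha+\beta s \pmod{(t,s^2,z_3,\dots,z_d)},\qquad \alpha,\beta\in k(x)^\times,
\]
in $\widehat\cO_{X,x}=k(x)[[t,s,z_3,\dots,z_d]]$. For $e\ge2$ let $Z$ be the curve defined
near $x$ by $t=s^e$, $z_3=\dots=z_d=0$. It is regular at $x$ with parameter $s$, we have
$\mult_x(\phi_Z^*D)=e\mu$, and
\[
a|_Z=\alpha s^{-eN}+\beta s^{-(eN-1)}+\cdots .
\]
Subtract $c^p-c$, where $c=\alpha^{1/p}s^{-eN/p}$. As $eN\ge4$, we have $eN/p<eN-1$, so the
result has a pole of order exactly $eN-1$, which is prime to $p$. Lemma~\ref{lem.local}(2)
now gives $eN-1<e\mu$. Letting $e\to\infty$ we obtain $N\le\mu$. Since $p\mid N$, this means
$N\le\rd\mu$.
\end{proof}

\begin{coro}\label{coro.p}
For every $n\ge1$ the following sequence of Zariski sheaves is exact:
\[
0\to\cH_D[p]\to\cH_D[p^{n+1}]\xrightarrow{\ p\ }\cH_{D/p}[p^n]\to0 .
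\]
\end{coro}

\begin{proof}
We first show, by induction on $n$ and for all $D$, that every section $\chi$ of
$\cH_D[p^n]$ is locally of the form
\begin{equation}\label{eq.gen}
\chi=\theta_1(a_1)+\dots+\theta_n(a_n),\qquad a_i\in\cO_X(\rd{D/p^{i-1}}).
\end{equation}
For $n=1$ this is Proposition~\ref{prop.AS}. For $n>1$ the induction hypothesis for $D/p$
gives $p\chi=\sum_{i=2}^n\theta_{i-1}(a_i)$ locally, with $a_i$ as in \eqref{eq.gen}. By
Lemma~\ref{lem.theta} and \eqref{eq.theta}, $\chi-\sum_{i=2}^n\theta_i(a_i)$ is a section of
$\cH_D[p]$, so it is locally of the form $\theta_1(a_1)$.

Thus $\cH_{D/p}[p^n]$ is generated by the characters $\theta_i(a)=p\,\theta_{i+1}(a)$ with
$i\le n$ and $a\in\cO_X(\rd{D/p^i})$. By Lemma~\ref{lem.theta}, $\theta_{i+1}(a)$ lies in
$\cH_D[p^{n+1}]$. This proves surjectivity, and the rest is clear.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

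Let $X$, $C$ and $Y$ be as in Section~\ref{sec.intro}, with $d\ge2$.

\begin{defi}\label{def.ample}
Let $D$ be an effective $\bQ$-divisor supported in $C$. We call $Y$ \emph{sufficiently
ample} for $(X,D)$ if for every integral divisor $\Xi$ with $0\le\Xi\le D$ we have
\[
H^i(X,\cO_X(\Xi-Y))=0\quad\text{for }
\begin{cases} i=0,1,2 &\text{if } d\ge3,\\ i=0,1&\text{if } d=2.\end{cases}
\]
\end{defi}

By Serre duality this is condition $(A1)$, respectively $(B)$, of \cite[Def.~3.1]{KS1}. By
Serre vanishing it holds once the degree of $Y$ is large. The case $\Xi=0$ gives
$H^0(Y,\cO_Y)=H^0(X,\cO_X)$, so $Y$ is irreducible.

Theorem~\ref{thm.main} says that $\fil_DH^1(U)\to\fil_EH^1(Y\cap U)$ is bijective for
$d\ge3$ and injective for $d=2$. Both groups are torsion. We first dispose of the orders
invertible in $k$ by a standard argument; in characteristic zero this is the whole proof.

\begin{lem}\label{lem.tame}
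Let $D$ be integral and let $m$ be invertible in $k$. Then
\[
\fil_DH^1(U)[m]\to\fil_EH^1(Y\cap U)[m]
\]
is bijective for $d\ge3$ and injective for $d=2$.
\end{lem}

\begin{proof}
Put $\Lambda=\bZ/m$. For a union $T$ of components of $C$, purity \cite[VI, \S\S5--6]{Mi}
gives the Gysin sequence in \'etale cohomology
\[
0\to H^1(X,\Lambda)\to H^1(X\setminus T,\Lambda)\to
\bigoplus_{C_\lambda\subset T}H^0(C_\lambda,\Lambda(-1))\to H^2(X,\Lambda).
\]
It is compatible with restriction to smooth subvarieties transversal to $T$. In particular
the residue of a character along $C_\lambda$ vanishes if the character is unramified on a
curve that crosses $C_\lambda$ transversally at a smooth point of $C$. Characters of order
dividing $m$ have Artin conductors at most $1$ on curves. Hence
$\fil_DH^1(U)[m]=H^1(X\setminus T,\Lambda)$ for $T=|D|$, and similarly on $Y$.

Recall the weak Lefschetz theorem \cite[VI, \S7]{Mi}: if $S$ is smooth projective of
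dimension $r$ and $S'$ is a smooth hypersurface section, then
$H^i(S,\Lambda(j))\to H^i(S',\Lambda(j))$ is bijective for $i<r-1$ and injective for
$i=r-1$. (It says that the relative cohomology vanishes in degrees $<r$, so it descends from
$\bar k$ to $k$ by the Hochschild--Serre spectral sequence.) Apply it to $Y\subset X$ and to
$Y\cap C_\lambda\subset C_\lambda$, and compare the Gysin sequences of $X$ and $Y$ by the
five lemma.
\end{proof}

From now on $\mathrm{ch}(k)=p>0$, and all cohomology is Zariski cohomology. A curve on $Y$
is also a curve on $X$, so there is a restriction map from $\cH_D$ to the direct image of
the sheaf $\cH_E$ on $Y$. In view of Lemma~\ref{lem.tame}, it remains to prove the following.

\begin{theo}\label{thm.p}
Let $D$ be an effective $\bQ$-divisor supported in $C$, and let $Y$ be sufficiently ample
for $(X,D)$. For every $n\ge1$ the map
\[
H^0(X,\cH_D[p^n])\to H^0(Y,\cH_E[p^n])
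\]
is bijective for $d\ge3$ and injective for $d=2$.
\end{theo}

We start with characters of order $p$.

\begin{lem}\label{lem.one}
Under the hypotheses of Theorem~\ref{thm.p}, consider
\[
\rho^i:H^i(X,\cH_D[p])\to H^i(Y,\cH_E[p]).
\]
The map $\rho^0$ is injective. If $d\ge3$, then $\rho^0$ is bijective and $\rho^1$ is
injective.
\end{lem}

\begin{proof}
Put $\cA=\cO_X(\fl{D/p})$ and $\cB=\cO_X(\rd D)$. The constant sheaf $\bZ/p$ is flasque on
an irreducible space, so Proposition~\ref{prop.AS} yields an exact sequence
\[
H^0(\cA)\to H^0(\cB)\to H^0(\cH_D[p])\to H^1(\cA)\to H^1(\cB)\to H^1(\cH_D[p])\to H^2(\cA).
\]
It maps to the analogous sequence for $(Y,E)$. Since $Y\times_XC$ is reduced, rounding
commutes with restriction to $Y$, so the line bundles in the latter sequence are $\cA|_Y$
and $\cB|_Y$.

Both $\cA$ and $\cB$ have the form $\cO_X(\Xi)$ with $0\le\Xi\le D$. By
Definition~\ref{def.ample} and the exact sequence
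\[
0\to\cO_X(\Xi-Y)\to\cO_X(\Xi)\to\cO_X(\Xi)|_Y\to0,
\]
their restriction maps are bijective on $H^0$ and injective on $H^1$. If $d\ge3$, they are
moreover bijective on $H^1$ and injective on $H^2$. The five lemma gives all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.p}]
A nonzero kernel would contain an element of order $p$, so injectivity follows from that of
$\rho^0$. For $d\ge3$ we prove bijectivity by induction on $n$, for all $D$ at once. The
case $n=1$ is Lemma~\ref{lem.one}. Corollary~\ref{coro.p} gives an exact sequence
\[
0\to H^0(\cH_D[p])\to H^0(\cH_D[p^{n+1}])\to H^0(\cH_{D/p}[p^n])\to H^1(\cH_D[p]),
\]
which maps to the corresponding sequence on $Y$. By Lemma~\ref{lem.one} the map is bijective
on the first group and injective on the last. It is bijective on the third by induction,
because $Y$ is also sufficiently ample for $(X,D/p)$. By the five lemma it is bijective on
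the second. This proves Theorem~\ref{thm.p}, and with it Theorem~\ref{thm.main}.
\end{proof}

\begin{rem}\label{rem.trans}
The smoothness of $Y\cap C_\lambda$ is not spelled out in the statement of
\cite[Thm.~1.1]{KS1}, but transversality is invoked in its proof. This smoothness is
automatic for $d=2$, and we used it only in Lemma~\ref{lem.tame}. The following example
shows that the theorem has to be read with this condition.

Let $k=\bar k$ and $X=\bP^1\times\bP^2$. Let $Y$ be the graph of the pencil of conics through
four general points $x_1,\dots,x_4$. It has bidegree $(1,2)$ and is the blow-up of $\bP^2$ at
these points. Let $\Gamma\subset Y$ be the sum of the strict transforms of two general lines
through $x_1$ and of the three lines joining two of $x_2,x_3,x_4$. This is a simple normal
crossing divisor in $|\cO(2,1)|_Y|$. As $\cO(1,-1)$ has no cohomology, $\Gamma=Y\times_XC$
for a divisor $C$ of bidegree $(2,1)$. Since $\Gamma$ contains no fibre of $Y\to\bP^1$, the
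divisor $C$ is a $\bP^1$-bundle over $\bP^1$, hence smooth. For $D=C$ the section $Y$ is
sufficiently ample, and $(A2)$ is vacuous. Let $\ell$ be a prime invertible in $k$. Then
$H^1_{\text{\'et}}(U,\bZ/\ell)=0$, because the class of $C$ is primitive. But the quotient of
the equations of the two lines through $x_1$ is a unit on $Y\cap U$ that defines a nonzero
tame character of order $\ell$.
\end{rem}

\end{document}
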